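\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}
\usepackage{a4wide}
\usepackage{hyperref}

\def\Vol{\mathrm{Vol}}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\Rot{\mathrm{Rot}}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\DD{\mathbb D}
\def\eps{\varepsilon}
\def\vphi{\varphi}
\def\cM{\mathcal M}
\def\cB{\mathcal B}
\def\cX{\mathcal X}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\fa{\mathfrak a}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Brunn-Minkowski inequalities for sprays on symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
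We prove that an irreducible symmetric space of noncompact type carries a simple, invariant spray satisfying the Brunn-Minkowski inequality if and only if it is Hermitian. On a Hermitian symmetric space of any rank, sets are to be averaged along the solutions of
$$\nabla_{\dot\gamma}\dot\gamma=\sqrt{-R_{\dot\gamma}}\,J\dot\gamma,$$
where $R_v$ is the Jacobi operator and $J$ is the complex structure. The resulting inequality has the Euclidean exponent and is sharp. Under a constant-speed assumption, no other simple invariant spray satisfies it. We also construct an invariant Minkowski sum on these spaces, and prove the Brunn-Minkowski inequality for it.
\end{abstract}

\section{Introduction}

Let $A,B\subseteq\RR^n$ be nonempty Borel sets and let $0<\lambda<1$. According to the Brunn-Minkowski inequality,
\begin{equation}\label{classical}
\Vol((1-\lambda)A+\lambda B)^{1/n}\ge(1-\lambda)\cdot\Vol(A)^{1/n}+\lambda\cdot\Vol(B)^{1/n},
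\end{equation}
see Schneider \cite{Sch}. On a complete Riemannian manifold one can average two points along a minimizing geodesic. By the work of Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} and Sturm \cite{St}, inequality \eqref{classical} survives when the Ricci curvature is nonnegative, and this condition is necessary \cite{MPR}. In particular, the inequality fails on every symmetric space of noncompact type.

\medskip
Assouline and Klartag \cite{AK} discovered that in the hyperbolic plane it is restored when geodesics are replaced by oriented horocycles. Assouline \cite{A1} then proposed averaging along the curves of an arbitrary spray, and determined which simple, proper, constant-speed sprays on a surface satisfy the inequality. He asked what happens in higher dimensions, and whether one can dispense with the auxiliary Finsler metric on which the proof rests. His later work on Lagrangian and magnetic flows \cite{A2,A3} extends the horocyclic inequality to complex hyperbolic spaces. To our knowledge, these and their products were the only symmetric spaces of noncompact type known to have an invariant Brunn-Minkowski inequality.

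\medskip
Here we treat all symmetric spaces of noncompact type. Let $M$ be such a space, let $n=\dim M$, and let $G$ be the identity component of its isometry group. By a \emph{spray} $\Gamma$ we mean the family of solutions, called $\Gamma$-\emph{geodesics}, of an equation
\begin{equation}\label{spray}\nabla_{\dot\gamma}\dot\gamma=F(\dot\gamma),\end{equation}
where $F:TM\to TM$ is fiber-preserving, locally Lipschitz and positively $2$-homogeneous. The spray is \emph{invariant} if $F$ commutes with $G$. It is \emph{simple} if for all $x,y\in M$ there is exactly one $\Gamma$-geodesic with $\gamma(0)=x$ and $\gamma(1)=y$. It is \emph{strongly metric} if the velocity vectors of each $\Gamma$-geodesic lie in a single $G$-orbit; in rank one this just means constant speed. As in \cite{A1}, put
$$\cM_\Gamma(A,B;\lambda):=\{\gamma(\lambda)\mid\gamma\text{ is a $\Gamma$-geodesic},\ \gamma(0)\in A,\ \gamma(1)\in B\}.$$
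We say that $\Gamma$ satisfies \eqref{BM} if for all nonempty Borel sets $A,B\subseteq M$ and all $0<\lambda<1$,
\begin{equation}\label{BM}\tag{BM}
\Vol(\cM_\Gamma(A,B;\lambda))^{1/n}\ge(1-\lambda)\cdot\Vol(A)^{1/n}+\lambda\cdot\Vol(B)^{1/n},
\end{equation}
where $\Vol$ is the Riemannian volume.

\medskip
Suppose that $M$ is Hermitian, i.e.\ a bounded symmetric domain, with complex structure $J$. The Jacobi operator $R_v=R(\cdot,v)v$ is symmetric and nonpositive. We define \emph{horocycles} to be the solutions of
\begin{equation}\label{horo}\nabla_{\dot\gamma}\dot\gamma=\sqrt{-R_{\dot\gamma}}\,J\dot\gamma.\end{equation}
In the hyperbolic plane these are the usual oriented horocycles. Our main results are the following.

\begin{theorem}\label{mainthm}
On every Hermitian symmetric space of noncompact type, the horocycles form a simple, strongly metric, invariant spray which satisfies \eqref{BM}. Equality holds when $A$ and $B$ are concentric balls in the sense of \eqref{balls} below.
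\end{theorem}

\begin{theorem}\label{conversethm}
Let $\Gamma$ be a simple invariant spray on a symmetric space $M$ of noncompact type.
\begin{enumerate}
\item[(a)] If $M$ is irreducible and $\Gamma$ satisfies \eqref{BM}, then $M$ is Hermitian.
\item[(b)] If $\Gamma$ is strongly metric, then it satisfies \eqref{BM} if and only if $M$ is Hermitian and $\Gamma$ is the horocyclic spray of one of its invariant complex structures.
\end{enumerate}
\end{theorem}

Thus the Siegel upper half space has an invariant Brunn-Minkowski inequality, as do the two exceptional domains. Real hyperbolic space of dimension at least three has none, for any simple spray. We do not know whether the extra assumption in part (b) can be dropped.

\medskip
Theorem \ref{mainthm} is an endpoint of a family of sharp inequalities, given with their functional versions in Section \ref{BMsec}. Another member of the family concerns sums rather than averages. For $p\in M$, let $\Rot_p^\vartheta\in G$ be the isometry which fixes $p$ and has differential $e^{\vartheta J}$ there.

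\begin{theorem}\label{sumthm}
Let $M$ be a Hermitian symmetric space of noncompact type. For all $x,y\in M$ there is a unique point $z=x\oplus y$ such that some rotation $\Rot_p^{2\pi/3}$ maps $x$ to $z$ and $z$ to $y$. For all nonempty Borel sets $A,B\subseteq M$,
$$\Vol(A\oplus B)^{1/n}\ge\Vol(A)^{1/n}+\Vol(B)^{1/n},$$
with equality for concentric balls.
\end{theorem}

This appears to be new even in the hyperbolic plane, where $x\oplus y$ is the third vertex of an oriented equilateral triangle. The additive inequality in \cite{AK} requires the choice of an origin.

\medskip
In rank at least two the horocyclic spray is neither magnetic nor projectively Finsler-metrizable (Example \ref{magex}), so the needle decompositions of \cite{AK,A1,A2} do not apply. Our approach is to approximate horocycles by circles, i.e.\ orbits of the rotations $\Rot_p^\vartheta$. It rests on two facts. First, averaging along circles with one endpoint fixed multiplies volume by exactly the same constant as in $\CC^{n/2}$. Second, arcs of circles uniquely minimize an action defined in terms of the singular values of the velocity. The minimal action is an explicit smooth function of the endpoints, and we use it as a cost for optimal transport.

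\medskip
The transport step follows \cite{CMS}; see \cite{Lee,BR} for Hamiltonian and sub-Riemannian versions of that argument. The volume-preserving chart we use is the symplectic chart of McDuff \cite{McD} and Di Scala and Loi \cite{DL}. Functions of the curvature operator of a Hermitian symmetric space were used by Biquard and Gauduchon \cite{BG}, and periodic flows related to our circles appear in the symplectic work of Bimmermann \cite{Bi}.

\medskip
Section \ref{prelsec} collects the structure theory we need. In Section \ref{circlesec} we establish the two facts about circles. Section \ref{BMsec} contains the proofs of the three theorems, and Section \ref{examplesec} contains examples.

\section{Preliminaries}\label{prelsec}

\subsection{Symmetric spaces}

Our reference is Helgason \cite{He1}. Fix $o\in M$ with stabilizer $K$, Cartan involution $\theta$ and Cartan decomposition $\fg=\fk\oplus\fp$, and identify $\fp$ with $T_oM$. The metric extends to an invariant bilinear form $\langle\cdot,\cdot\rangle$ on $\fg$ which is negative definite on $\fk$. For $v\in\fp$ we have $R_v=-(\ad\,v)^2|_\fp$. Parallel transport along any curve is induced by an element of $G$.

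\medskip
Let $\fa\subseteq\fp$ be a maximal abelian subspace, with open Weyl chamber $\fa^+$, restricted root spaces $\fg_\alpha$ and multiplicities $m_\alpha$. Every abelian subspace of $\fp$ is $K$-conjugate to a subspace of $\fa$, and each $K$-orbit in $\fp$ meets $\overline{\fa^+}$ exactly once. At a point of the flat $\exp_o\fa$, the gradient of a smooth $K$-invariant function is tangent to the flat. For $K$-invariant functions $u$ we have
\begin{equation}\label{polar}
\int_\fp u=c\int_{\fa^+}u(v)\prod_{\alpha>0}\alpha(v)^{m_\alpha}dv,\qquad
\int_M u=c\int_{\fa^+}u(\exp_ov)\prod_{\alpha>0}(\sinh\alpha(v))^{m_\alpha}dv,
\end{equation}
with the same constant $c$, see \cite[Chapter I, \S5]{He2}.

\medskip
Rescaling the metric on the irreducible factors changes $\Vol$ by a constant and leaves $\nabla$, $R_v$ and $G$ unchanged. We are therefore free to normalize it.

\subsection{Hermitian symmetric spaces}

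Let $M$ be Hermitian of rank $r$. There is a central element $Z\in\fk$ with $\ad\,Z=J$ on $\fp$. Let $\DD$ be the unit disc with the metric $|dz|^2/(1-|z|^2)^2$, of curvature $-4$. After normalizing the metric, the following classical facts hold.

\begin{enumerate}
\item[(H1)] (Polydisc theorem, see \cite{Wo}.) There are a homomorphism $SU(1,1)^r\to G$ and an equivariant, holomorphic, totally geodesic isometric embedding $\DD^r\to M$ taking $0$ to $o$. Denote its image by $P$ and identify $T_oP$ with $\CC^r$. The standard basis $e_1,\dots,e_r$ spans over $\RR$ a maximal abelian subspace $\fa$.
\item[(H2)] (Moore \cite{Mo}.) As functions of $\sum\rho_je_j\in\fa$, the restricted roots are: $\pm2\rho_j$, of multiplicity one, corresponding to $\RR Je_j\subseteq\fp$; $\pm\rho_j\pm\rho_k$ for $j\ne k$ in the same irreducible factor, with multiplicity independent of the signs; and possibly $\pm\rho_j$. The Weyl group consists of the signed permutations which preserve the factors.
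\end{enumerate}

We call the $G$-translates of $P$ \emph{polydiscs}. Every tangent vector $v$ is tangent to a polydisc, and splits there into components $v_1,\dots,v_r$. The lengths $|v_j|$ are the \emph{singular values} of $v$. Any two points $x,y$ lie in a polydisc, and we write $\rho_j(x,y)$ for the distance between their $j$-th coordinates. By (H2), both lists of numbers are independent of the polydisc, up to order. Set
$$\Psi_x(y):=\sum_j\log\cosh\rho_j(x,y),\qquad\eta_x:=\langle J\nabla\Psi_x,\cdot\,\rangle.$$

\begin{enumerate}
\item[(H3)] The two-form $d\eta_x$ is twice the K\"ahler form, and in particular does not depend on $x$. Indeed, on each irreducible factor in its Harish-Chandra realization, $\Psi_o$ is an affine function of the logarithm of the Bergman kernel, see \cite{FK}.
\end{enumerate}

\subsection{Spectral maps}

If $v$ is tangent to a polydisc, then
\begin{equation}\label{eigen}-R_v(Jv_j)=4|v_j|^2Jv_j.\end{equation}
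Let $f=f_1+if_2$ be an even, continuous, complex-valued function on an interval $(-s_0,s_0)$. For $v$ with singular values less than $s_0$, define
\begin{equation}\label{spectral}
f\{v\}:=\sum_jf(|v_j|)\,v_j=f_2\big(\tfrac12\sqrt{-R_v}\big)Jv-Jf_1\big(\tfrac12\sqrt{-R_v}\big)Jv,
\end{equation}
where $i$ acts as $J$. The last expression makes sense because, by (H2), the largest eigenvalue of $\frac12\sqrt{-R_v}$ is $\max_j|v_j|$. It shows that $f\{v\}$ does not depend on the polydisc, and that $v\mapsto f\{v\}$ is continuous and commutes with $G$.

\begin{lemma}\label{spectrallemma}
\begin{enumerate}
\item[(i)] If $f$ is real-analytic, then $f\{v\}$ and $\sum_jf(|v_j|)$ are smooth functions of $v$. Continuous or analytic dependence of $f$ on parameters gives continuous or smooth dependence of these functions, respectively.
\item[(ii)] If $f$ is defined on $\RR$ and $|f|\equiv1$, then $v\mapsto f\{v\}$ is a measure-preserving homeomorphism of each tangent space, with inverse $v\mapsto\bar f\{v\}$.
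\end{enumerate}
\end{lemma}

\begin{proof}
An even analytic function is an analytic function of $s^2$. Hence \eqref{spectral} involves only analytic functions of the symmetric operator $R_v$, and these are smooth by Cauchy's formula. For real $f$, write $f(s)=f(0)+s^2\tilde f(s)$. Then $\sum f(|v_j|)=rf(0)+\langle\tilde f\{v\},v\rangle$, which proves (i).

In (ii) the formula for the inverse is clear. The map commutes with $K$, so it pushes Lebesgue measure on $\fp$ to a $K$-invariant measure. It preserves each $K$-orbit, since the rotations of the discs of $P$ belong to $K$. The two invariant measures therefore agree on invariant functions, and so they coincide.
\end{proof}

Define $\Xi_x:T_xM\to M$ by
$$\Xi_x(w):=\exp_x(f\{w\}),\qquad f(s)=\mathrm{arsinh}(s)/s.$$
The singular values of $\Xi_x^{-1}(y)$ are the numbers $\sinh\rho_j(x,y)$. On $T_oP$, the map $\Xi_o$ is given in each coordinate by $w\mapsto w/\sqrt{1+|w|^2}$. By Lemma \ref{spectrallemma}, $(x,w)\mapsto(x,\Xi_x(w))$ is a diffeomorphism from $TM$ to $M\times M$, and $\Psi_x(y)$ is smooth in both variables.

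\begin{lemma}\label{chartlemma}
The map $\Xi_x$ is volume-preserving.
\end{lemma}

\begin{proof}
By equivariance it is enough to take $x=o$ and compare the two formulae in \eqref{polar}. If $s_j=\sinh\rho_j$, then
$$\sinh(2\rho_j)\,d\rho_j=2s_j\,ds_j,\qquad\sinh(\rho_j+\rho_k)\sinh(\rho_j-\rho_k)=(s_j+s_k)(s_j-s_k).$$
By (H2), this substitution turns the second formula into the first.
\end{proof}

The \emph{balls} in Theorems \ref{mainthm} and \ref{sumthm} are the sets
\begin{equation}\label{balls}
\cB(x,\tau):=\Xi_x(\{|w|\le\tau\})=\Big\{y\in M\ \Big|\ \sum_j\sinh^2\rho_j(x,y)\le\tau^2\Big\}.
\end{equation}
The volume of $\cB(x,\tau)$ is that of a Euclidean ball of radius $\tau$. In rank one these are the geodesic balls.

\section{Horocycles and circles}\label{circlesec}

In this section $M$ is Hermitian. For $\eps\ge0$, an $\eps$-\emph{circle} is a solution of
\begin{equation}\label{circle}\nabla_{\dot\gamma}\dot\gamma=\sqrt{4\eps^2-R_{\dot\gamma}}\,J\dot\gamma.\end{equation}
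The $0$-circles are the horocycles. The right hand side is smooth when $\eps>0$. It is locally Lipschitz when $\eps=0$, because $\sqrt{-R_v}$ is the restriction of $|\ad\,v|$ to $\fp$, and the absolute value is a Lipschitz function of a symmetric matrix. Hence each vector $v$ is the initial velocity of a unique $\eps$-circle $\gamma_v$.

\subsection{Volume distortion}

\begin{lemma}\label{disclemma}
Let $v\in\CC$ and $\kappa\in\RR$. Put
$$X=\begin{pmatrix}i\kappa&v\\ \bar v&-i\kappa\end{pmatrix}\in\mathfrak{su}(1,1),$$
and let $S$ solve $S''=(|v|^2-\kappa^2)S$ with $S(0)=0$ and $S'(0)=1$. Then $e^{tX}=S'(t)+S(t)X$, and the curve $\gamma(t)=e^{tX}\cdot0$ in $\DD$ satisfies
\begin{equation}\label{disceq}
\gamma=\frac{vS}{S'-i\kappa S},\qquad\dot\gamma=\frac{v}{(S'-i\kappa S)^2},\qquad\nabla_{\dot\gamma}\dot\gamma=2\kappa J\dot\gamma,\qquad\sinh d(0,\gamma)=|vS|.
\end{equation}
\end{lemma}

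\begin{proof}
We have $X^2=|v|^2-\kappa^2$, which gives the formulae for $e^{tX}$ and $\gamma$. The identity $(S')^2-SS''=1$ gives the formula for $\dot\gamma$. It also gives $|S'-i\kappa S|^2=1+|vS|^2$, and hence the distance. The Christoffel symbols vanish at $0$ and $\ddot\gamma(0)=2i\kappa v$, so the third formula holds at $t=0$. It holds for all $t$ because $\gamma$ is an orbit of a one-parameter group of holomorphic isometries.
\end{proof}

Write $S_\eps(t)=\sin(\eps t)/\eps$, with $S_0(t)=t$.

\begin{proposition}\label{expprop}
Let $\eps\ge0$.
\begin{enumerate}
\item[(i)] Every $\eps$-circle is an orbit of a one-parameter subgroup of $G$. If $\eps>0$, the $\eps$-circles are exactly the curves $t\mapsto\Rot_p^{2\eps t}x$.
\item[(ii)] If $t>0$ and $\eps t<\pi$, then $v\mapsto\gamma_v(t)$ is a homeomorphism from $T_xM$ onto $M$ which multiplies volume by $S_\eps(t)^n$. This map and its inverse depend continuously on $(\eps,t,x)$, and are smooth in all variables when $\eps>0$.
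\end{enumerate}
\end{proposition}

\begin{proof}
We may take $x=o$ and $v\in T_oP=\CC^r$. Let $X_j$ be the matrix of Lemma \ref{disclemma} with parameters $v_j$ and $\kappa_j=\sqrt{\eps^2+|v_j|^2}$. The corresponding function $S$ is $S_\eps$ for every $j$. Since $P$ is totally geodesic, \eqref{eigen} and \eqref{disceq} show that $\exp(t\sum X_j)\cdot o$ solves \eqref{circle}, so this curve is $\gamma_v$.

For $\eps>0$, the matrices with $\kappa=\sqrt{\eps^2+|v|^2}$ form the conjugacy class of $\mathrm{diag}(i\eps,-i\eps)$. They generate the rotations of $\DD$ with angular velocity $2\eps$ about its various points. Any two points $p,x$ lie in a polydisc, and $\Rot_p^\vartheta$ rotates each of its factors by $\vartheta$ about $p$. This proves (i).

By \eqref{disceq},
\begin{equation}\label{expformula}
\gamma_v(t)=\Xi_x\big(S_\eps(t)\cdot u\{v\}\big),\qquad u(s)=\frac{\cos\eps t+iS_\eps(t)\sqrt{\eps^2+s^2}}{\sqrt{1+s^2S_\eps(t)^2}}.
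\end{equation}
The function $u$ has modulus one. It is continuous in $(\eps,t,s)$, and analytic when $\eps>0$. Now (ii) follows from Lemmas \ref{spectrallemma} and \ref{chartlemma}.
\end{proof}

Fix $0<\lambda<1$. For $0\le\eps<\pi$, let $\gamma$ be the unique $\eps$-circle with $\gamma(0)=x$ and $\gamma(1)=y$, and set
$$m_\eps(x,y):=\gamma(\lambda),\qquad a_\eps:=\frac{S_\eps(1-\lambda)}{S_\eps(1)},\qquad b_\eps:=\frac{S_\eps(\lambda)}{S_\eps(1)}.$$
In particular $a_0=1-\lambda$ and $b_0=\lambda$.

\begin{corollary}\label{jaccor}
The point $m_\eps(x,y)$ depends continuously on $(\eps,x,y)$, and smoothly on $(x,y)$ when $\eps>0$. The maps $m_\eps(\cdot,y)$ and $m_\eps(x,\cdot)$ are homeomorphisms of $M$ which multiply volume by $a_\eps^n$ and $b_\eps^n$, respectively.
\end{corollary}

\begin{proof}
The map $m_\eps(x,\cdot)$ is the inverse of $v\mapsto\gamma_v(1)$ followed by $v\mapsto\gamma_v(\lambda)$. The statement about $m_\eps(\cdot,y)$ follows by reversing time, which turns $\eps$-circles for $J$ into $\eps$-circles for $-J$.
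\end{proof}

\subsection{The action of a circle}

For $\eps>0$, the $\eps$-circles are the curves $\gamma(\eps t)$ with $\gamma$ a $1$-circle. In this subsection, therefore, a \emph{circle} is a $1$-circle. For tangent vectors $v,p$, with the singular values of $p$ less than one, define
$$L(v):=\sum_j\sqrt{1+|v_j|^2},\qquad H(p):=\sum_j\sqrt{1-|p_j|^2},\qquad\ell(s):=\frac1{\sqrt{1-s^2}}.$$
The next lemma is an instance of convex duality for invariant functions on $\fp$, cf.\ Lewis \cite{Le}.

\begin{lemma}\label{fenchel}
If $p$ and $v$ have the same base point, then $\langle p,v\rangle+H(p)\le L(v)$, with equality if and only if $v=\ell\{p\}$.
\end{lemma}

\begin{proof}
Assume $p,v\in\fp$, and let $p'$ maximize $\langle p',v\rangle$ over the $K$-orbit of $p$. Then $\langle X,[p',v]\rangle=\langle[X,p'],v\rangle=0$ for all $X\in\fk$, so $[p',v]=0$. After a conjugation we may assume that $p',v\in\fa$. By the Cauchy-Schwarz inequality,
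$$p_j'v_j+\sqrt{1-(p_j')^2}\le\sqrt{1+v_j^2},$$
with equality if and only if $v_j=\ell(p_j')p_j'$. Summing over $j$ proves the inequality. If equality holds for $p$, then we may take $p'=p$, and so $v=\ell\{p\}$. The converse is immediate.
\end{proof}

For $0<t<\pi$, define
\begin{equation}\label{cost}
W_t(x,y):=\sum_j\arccos\left(\frac{\cos t}{\cosh\rho_j(x,y)}\right),\qquad c_t(x,y):=W_t(x,y)+\int_x^y(\eta_x-\eta_o).
\end{equation}
By (H3), the integral does not depend on the path. By Lemma \ref{spectrallemma}, both functions are smooth in $(t,x,y)$.

\begin{proposition}\label{costprop}
\begin{enumerate}
\item[(i)] If $s,t>0$ and $s+t<\pi$, then for all $x,y,z\in M$,
$$c_{s+t}(x,y)\le c_s(x,z)+c_t(z,y).$$
Equality holds if and only if $z=\gamma(s)$, where $\gamma$ is the circle with $\gamma(0)=x$ and $\gamma(s+t)=y$.
\item[(ii)] For $0<t<\pi$ there is a smooth map $\cX$ from an open subset of $T^*M$ to $M$ such that $\cX(d_yc_t(x,y))=x$ for all $x,y\in M$.
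\end{enumerate}
\end{proposition}

\begin{proof}
Let $p=p(t,x,y):=\nabla_yW_t(x,y)+J\nabla\Psi_x(y)\in T_yM$, so that
\begin{equation}\label{dyc}d_yc_t(x,y)=\langle p,\cdot\,\rangle-\eta_o.\end{equation}
We claim that the singular values of $p$ are less than one, and that
\begin{equation}\label{HJ}\partial_tc_t(x,y)=H(p),\qquad\ell\{p\}=\dot\gamma(t),\end{equation}
where $\gamma$ is the circle with $\gamma(0)=x$ and $\gamma(t)=y$.

Since $\partial_tc_t=\partial_tW_t$, the claim is $G$-invariant. So assume that $x=o$ and $y=(\tanh\rho_1,\dots,\tanh\rho_r)\in P$ with $\rho_j\ge0$. Let $\nu_j$ be the unit vector at $y$ in the positive real direction of the $j$-th disc, and put $D_j=\sqrt{\sinh^2\rho_j+\sin^2t}$. The functions $W_t(o,\cdot)$ and $\Psi_o$ are $K$-invariant, so their gradients can be computed within the flat. We find that
$$\partial_tW_t=\sum_j\frac{\sin t}{D_j},\qquad p=\sum_j\frac{\tanh\rho_j}{D_j}(\cos t+iD_j)\,\nu_j.$$
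As $|\cos t+iD_j|=\cosh\rho_j$, we get $|p_j|=\sinh\rho_j/D_j<1$ and $\sqrt{1-|p_j|^2}=\sin t/D_j$. This proves the first identity in \eqref{HJ}.

By \eqref{expformula}, the circle $\gamma$ lies in $P$. Its $j$-th coordinate has speed $\sinh\rho_j/\sin t$, so $\kappa_j\sin t=D_j$. If $\rho_j>0$, then by \eqref{disceq} the ratio $\dot\gamma_j(t)/\gamma_j(t)$ is a positive multiple of $\cos t+iD_j$. Hence
$$\dot\gamma(t)=\sum_j\frac{\tanh\rho_j}{\sin t}(\cos t+iD_j)\,\nu_j=\ell\{p\},$$
which proves the claim.

\medskip
Part (ii) follows at once: by \eqref{dyc} and \eqref{HJ}, we may take $\cX(\xi)=\gamma_v(-t)$ with $v=\ell\{(\xi+\eta_o)^\sharp\}$.

\medskip
We turn to (i). Let $\sigma:[t_0,t_1]\to M$ be a smooth curve, with $0<t_0<t_1<\pi$. By \eqref{dyc}, \eqref{HJ} and Lemma \ref{fenchel},
$$\frac{d}{dt}c_t(x,\sigma(t))=H(p)+\langle p,\dot\sigma\rangle-\eta_o(\dot\sigma)\le L(\dot\sigma)-\eta_o(\dot\sigma),$$
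where $p=p(t,x,\sigma(t))$. Therefore
\begin{equation}\label{calibration}
c_{t_1}(x,\sigma(t_1))-c_{t_0}(x,\sigma(t_0))\le\int_{t_0}^{t_1}\big(L(\dot\sigma)-\eta_o(\dot\sigma)\big)dt.
\end{equation}
Equality holds if and only if $\sigma$ is an integral curve of the smooth time-dependent vector field $\ell\{p(t,x,\cdot)\}$. By \eqref{HJ} and Proposition \ref{expprop}, these integral curves are precisely the arcs of circles which pass through $x$ at time $0$. Along such a circle, $c_{t_0}(x,\gamma(t_0))\to0$ as $t_0\to0$, by \eqref{cost}. It follows that $c_t(x,y)$ equals the integral of $L-\eta_o$ along the circle joining $x$ to $y$ in time $t$.

Now apply \eqref{calibration} to the circle $\sigma:[s,s+t]\to M$ joining $z$ to $y$. The right hand side is $c_t(z,y)$, which gives the inequality in (i). Equality holds if and only if $\sigma$ is the restriction of $\gamma$ to $[s,s+t]$, that is, if and only if $z=\gamma(s)$.
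\end{proof}

\begin{remark}
The form $\eta_x$ vanishes along geodesics through $x$. Thus part (i) says that twice the symplectic area of the geodesic triangle $xzy$ is at most $W_s(x,z)+W_t(z,y)-W_{s+t}(x,y)$. Taking $s=t=\pi/3$ recovers the bound $r\pi/4$ on this area, due to Domic and Toledo \cite{DT} and Clerc and {\O}rsted \cite{CO}.
\end{remark}

\section{Brunn-Minkowski for invariant sprays}\label{BMsec}

\subsection{The inequality}

We first isolate what the argument of \cite{CMS} requires of an averaging operation.

\begin{proposition}\label{transportprop}
Let $a,b>0$. Let $m:\RR^n\times\RR^n\to\RR^n$ and $c,c',c'':\RR^n\times\RR^n\to\RR$ be smooth, and assume that:
\begin{enumerate}
\item[(i)] each map $m(x,\cdot)$ is injective, $|\det D_xm|\ge a^n$ and $|\det D_ym|\ge b^n$;
\item[(ii)] $c(x,y)\le c'(x,z)+c''(z,y)$, with equality if and only if $z=m(x,y)$;
\item[(iii)] there is a smooth map $\cX$ on an open subset of $\RR^n\times\RR^n$ with $\cX(y,D_yc(x,y))=x$ for all $x,y$.
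\end{enumerate}
Let $f,g$ be Borel probability densities, positive on compact sets $A,B$ respectively and zero elsewhere. If $h\ge0$ is a Borel function such that
\begin{equation}\label{hyp}
h(m(x,y))\ge\big(a\,f(x)^{-1/n}+b\,g(y)^{-1/n}\big)^{-n}
\end{equation}
for all $x\in A$ and $y\in B$, then $\int h\ge1$.
\end{proposition}

\begin{proof}
By Kantorovich duality \cite[Theorem 5.10]{Vi}, there are a coupling $\mu$ of $f\,dx$ and $g\,dy$ and a continuous function $\vphi$ on $A$ such that, with
$$\psi(y):=\min_{x\in A}\,[c(x,y)-\vphi(x)],\qquad y\in\RR^n,$$
we have $\vphi(x)+\psi(y)=c(x,y)$ for $\mu$-almost every $(x,y)$. The function $\psi$ is locally semiconcave. If it is differentiable at $y$, then any minimizer $x$ satisfies $D\psi(y)=D_yc(x,y)$. By (iii) the minimizer is unique, and equals
$$T(y):=\cX(y,D\psi(y))\in A.$$
Hence $T$ pushes $g\,dy$ forward to $f\,dx$. Set $\Phi(y):=m(T(y),y)$.

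\medskip
The map $\Phi$ is injective. Indeed, suppose that $\Phi(y_1)=\Phi(y_2)=z$, and write $x_k=T(y_k)$. By the definition of $\psi$ and by (ii),
\begin{align*}
c(x_1,y_1)+c(x_2,y_2)&\le c(x_1,y_2)+c(x_2,y_1)\\
&\le c'(x_1,z)+c''(z,y_2)+c'(x_2,z)+c''(z,y_1)=c(x_1,y_1)+c(x_2,y_2).
\end{align*}
Equality holds throughout, so $m(x_1,y_2)=z=m(x_1,y_1)$, and $y_1=y_2$ by (i).

\medskip
By Alexandrov's theorem \cite[Theorem 14.25]{Vi}, there is a Borel set $Y$ of full measure in $B$ at whose points $\psi$ has a second-order Taylor expansion and $D\psi$ is differentiable, relative to its domain, with symmetric derivative $D^2\psi$. Then $T$ and $\Phi$ are differentiable on $Y$ in the same sense, so the area formula applies to them \cite[3.1.8 and 3.2.5]{Fe}. For every Borel set $Y'\subseteq Y$,
$$\int_{Y'}g\le\int_{T(Y')}f\le\int_{Y'}(f\circ T)\,|\det DT|.$$
Thus $|\det DT|\ge g/(f\circ T)$ almost everywhere on $Y$.

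\medskip
Fix $y\in Y$, and put $x=T(y)$ and $z=m(x,y)$. The functions $c(x,\cdot)-\psi$ and $c''(z,\cdot)-c(x,\cdot)$ both attain their minimum at $y$. Hence the symmetric matrices
$$E_1:=D^2_{yy}c(x,y)-D^2\psi(y),\qquad E_2:=D^2_{yy}c''(z,y)-D^2_{yy}c(x,y)$$
are positive semidefinite. The first-order conditions are the identities
$$D\psi(y)=(D_yc)(T(y),y),\qquad(D_yc)(x,y)=(D_yc'')(m(x,y),y),$$
of which the second holds for all pairs $(x,y)$. Differentiating them, and writing $C:=D_zD_yc''(z,y)$, we obtain
$$D_xD_yc=C\,D_xm,\qquad C\,D_xm\,DT=-E_1,\qquad C\,D_ym=-E_2.$$
By (iii) the matrix $D_xD_yc$ is invertible, and hence so is $C$. Moreover $C\,D\Phi=-(E_1+E_2)$. Minkowski's inequality $\det(E_1+E_2)^{1/n}\ge(\det E_1)^{1/n}+(\det E_2)^{1/n}$ now gives, almost everywhere on $Y$,
$$|\det D\Phi|^{1/n}\ge|\det(D_xm\,DT)|^{1/n}+|\det D_ym|^{1/n}\ge a\left(\frac{g}{f\circ T}\right)^{1/n}+b.$$
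Together with \eqref{hyp}, this yields $(h\circ\Phi)\,|\det D\Phi|\ge g$. Since $\Phi$ is injective,
$$\int h\ge\int_Y(h\circ\Phi)\,|\det D\Phi|\ge\int_Yg=1.\qedhere$$
\end{proof}

We deduce an inequality of Borell-Brascamp-Lieb type.

\begin{theorem}\label{BBLthm}
Let $M$ be a Hermitian symmetric space of noncompact type, let $0<\lambda<1$ and let $0\le\eps<\pi$. Let $f,g,h:M\to[0,\infty)$ be measurable, with $f$ and $g$ integrable. Suppose that
$$h(m_\eps(x,y))\ge\big(a_\eps f(x)^{-1/n}+b_\eps g(y)^{-1/n}\big)^{-n}\qquad\text{whenever }f(x)g(y)>0.$$
Then $\int_Mh\ge\min\{\int_Mf,\int_Mg\}$.
\end{theorem}

\begin{proof}
The hypothesis persists when $f$ or $g$ is decreased, and when all three functions are multiplied by the same constant. By Lusin's theorem, we may therefore assume that $f$ and $g$ are probability densities, continuous and positive on compact sets $A$ and $B$ respectively, and zero elsewhere. For $0\le\delta<\pi$, put
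$$h_\delta(z):=\max\Big\{\big(a_\delta f(x)^{-1/n}+b_\delta g(y)^{-1/n}\big)^{-n}\ \Big|\ x\in A,\ y\in B,\ m_\delta(x,y)=z\Big\},$$
with $h_\delta(z)=0$ if there is no such pair. Then $h\ge h_\eps$. By Corollary \ref{jaccor} and compactness, $h_\delta(z)$ is upper semicontinuous in $(\delta,z)$. For $\delta\le1$ these functions are uniformly bounded and vanish outside a fixed compact set.

Let $\delta>0$, and identify $M$ with $\RR^n$ by the volume-preserving chart $\Xi_o$. Corollary \ref{jaccor} and Proposition \ref{costprop} show that Proposition \ref{transportprop} applies, with
$$m=m_\delta,\qquad c=c_\delta,\qquad c'=c_{\lambda\delta},\qquad c''=c_{(1-\lambda)\delta}.$$
Hence $\int h_\delta\ge1$, which settles the case $\eps>0$. For $\eps=0$, Fatou's lemma gives
$$\int h_0\ge\int\limsup_{\delta\to0}h_\delta\ge\limsup_{\delta\to0}\int h_\delta\ge1.\qedhere$$
\end{proof}

\begin{corollary}\label{circleBM}
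For $0\le\eps<\pi$ and all nonempty Borel sets $A,B\subseteq M$,
\begin{equation}\label{circleBMeq}
\Vol(m_\eps(A\times B))^{1/n}\ge a_\eps\cdot\Vol(A)^{1/n}+b_\eps\cdot\Vol(B)^{1/n}.
\end{equation}
Equality holds when $A$ and $B$ are concentric balls.
\end{corollary}

\begin{proof}
The set $m_\eps(A\times B)$ is a continuous image of a Borel set, so it is measurable. If one of the two volumes is zero or infinite, then \eqref{circleBMeq} follows from Corollary \ref{jaccor} by fixing a point in one of the sets. Otherwise, apply Theorem \ref{BBLthm} to
$$f=\frac{\chi_A}{\Vol(A)},\qquad g=\frac{\chi_B}{\Vol(B)},\qquad h=\frac{\chi_{m_\eps(A\times B)}}{\big(a_\eps\Vol(A)^{1/n}+b_\eps\Vol(B)^{1/n}\big)^n}.$$

For the equality case, let $q(y):=\sum_j\sinh^2\rho_j(o,y)$. Let $Z_j$ be the element $\frac12\mathrm{diag}(i,-i)$ of the $j$-th copy of $\mathfrak{su}(1,1)$. The element $Z_0:=Z-\sum Z_j$ commutes with $T_oP$, and hence with $\mathfrak{su}(1,1)^r$, to which it is therefore orthogonal. On each copy of $\mathfrak{su}(1,1)$ we have $\langle X,X'\rangle=\frac12\mathrm{tr}(XX')$. We claim that
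\begin{equation}\label{moment}q(k\cdot o)=2\langle Z-\Ad_kZ,Z\rangle,\qquad k\in G.\end{equation}
Both sides are $K$-bi-invariant. For $k=\exp(\sum\rho_je_j)$ we have $\langle\Ad_kZ_j,Z_j\rangle=-\frac14\cosh2\rho_j$, and \eqref{moment} follows.

Every $\eps$-circle has the form $\gamma(t)=k\exp(t\sum X_j)\cdot o$, with $k\in G$ and $X_j$ as in the proof of Proposition \ref{expprop}. Write $\zeta(t):=(S_\eps'(t),S_\eps(t))\in\RR^2$. Then
$$\Ad_{\exp(t\sum X_j)}Z=Z_0+\sum_j(S_\eps'+S_\eps X_j)\,Z_j\,(S_\eps'-S_\eps X_j),\qquad1=(S_\eps')^2+\eps^2S_\eps^2.$$
By \eqref{moment}, there is a quadratic form $Q$ on $\RR^2$ with $q(\gamma(t))=Q(\zeta(t))$. The lines spanned by the vectors $\zeta(t)$ are dense in the plane, so $Q\ge0$ and $\sqrt Q$ is a seminorm. Since $\zeta(\lambda)=a_\eps\zeta(0)+b_\eps\zeta(1)$,
$$\sqrt{q(\gamma(\lambda))}\le a_\eps\sqrt{q(\gamma(0))}+b_\eps\sqrt{q(\gamma(1))}.$$
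Thus $m_\eps$ maps $\cB(o,\tau_0)\times\cB(o,\tau_1)$ into $\cB(o,a_\eps\tau_0+b_\eps\tau_1)$. By Lemma \ref{chartlemma}, this gives the reverse of \eqref{circleBMeq}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{sumthm}]
Equation \eqref{horo} defines an invariant spray. It is strongly metric and simple by Proposition \ref{expprop}. The rest of Theorem \ref{mainthm} is Corollary \ref{circleBM} with $\eps=0$.

For Theorem \ref{sumthm}, take $\eps=2\pi/3$ and $\lambda=1/2$, so that $a_\eps=b_\eps=1$. By Proposition \ref{expprop}, a point $z$ has the property defining $x\oplus y$ if and only if $z=m_\eps(x,y)$. Now apply Corollary \ref{circleBM}.
\end{proof}

\subsection{The converse}

Let $M$ be any symmetric space of noncompact type. Write $M=M'\times M''$, where $M''$ is the product of the Hermitian irreducible factors and $M'$ is the product of the others. Fix an invariant complex structure $J$ on $M''$. Take $\fa=\fa'\oplus\fa''$, with $\fa''$ spanned by $e_1,\dots,e_r$ as in (H1). Invariance leaves very little freedom for a spray.

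\begin{lemma}\label{fixedlemma}
If \eqref{spray} is an invariant spray, then $F(\fa)\subseteq\fa\oplus J\fa''$.
\end{lemma}

\begin{proof}
Let $K_0$ be the centralizer of $\fa$ in $K$. It fixes $F(v)$ for every $v\in\fa$, so it suffices to show that its fixed vectors in $\fp$ lie in $\fa\oplus J\fa''$. For this we may assume that $M$ is irreducible. The group $K_0$ preserves each root space, and $X\mapsto X-\theta X$ identifies $\bigoplus_{\alpha>0}\fg_\alpha$ equivariantly with the orthogonal complement of $\fa$ in $\fp$. Suppose that $K_0$ fixes some $0\ne X\in\fg_\alpha$.

We first show that $m_\alpha=1$. Let $Y\in\fg_\alpha$ satisfy $\langle X,\theta Y\rangle=0$. Then $[X,\theta Y]$ centralizes $\fa$ and is orthogonal to it, so it belongs to the Lie algebra of $K_0$. Hence $(\ad\,X)^2\theta Y=0$. But $\theta Y$ has weight $-2$ for the copy of $\mathfrak{sl}_2$ generated by $X$ and $\theta X$, and $(\ad\,X)^2$ is injective on that weight space. So $Y=0$.

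Next, let $\beta$ be any root, with coroot $\beta^\vee$. A nonzero vector of $\fg_\beta$ gives a homomorphism $SL_2(\RR)\to G$ which takes $SO(2)$ into $K$. The image of $-I$ acts trivially on $\fa$, so it lies in $K_0$, and it acts on $\fg_\alpha$ by $(-1)^{\alpha(\beta^\vee)}$. Thus $\alpha(\beta^\vee)$ is even for every root $\beta$. Among the irreducible root systems, this happens only in types $C$ and $BC$ (including $A_1=C_1$ and $B_2=C_2$), and only when $\alpha$ is a longest root.

The spaces of type $C$ or $BC$ whose longest roots have multiplicity one are exactly the Hermitian ones, see \cite[Chapter X, Table VI]{He1}. So $M$ is Hermitian, and by (H2) the vector $X-\theta X$ is a multiple of some $Je_j$.
\end{proof}

For a simple spray, put $\exp^\Gamma(v):=\gamma(1)$, where $\gamma$ is the $\Gamma$-geodesic with $\dot\gamma(0)=v\in\fp$. This is a continuous bijection from an open subset of $\fp$ onto $M$. By invariance of domain it is a homeomorphism.

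\begin{proof}[Proof of Theorem \ref{conversethm}(b)]
One direction is Theorem \ref{mainthm}. For the other, let $\Gamma$ be simple, invariant and strongly metric, and assume \eqref{BM}. The $\Gamma$-geodesics have constant speed, so $\exp^\Gamma$ is defined on all of $\fp$.

\medskip
Let $v\in\fa$, and transport the velocity of the corresponding $\Gamma$-geodesic back to $o$ along the curve. This gives a curve in the $K$-orbit of $v$ with initial derivative $F(v)$. Hence $F(v)\in[\fk,v]$, which is orthogonal to $\fa$. Suppose that $v=v'+\sum v_je_j$, with $v'\in\fa'$ and all $v_j>0$. By Lemma \ref{fixedlemma},
$$F(v)=\sum_j2\kappa_jv_j\,Je_j$$
for some continuous real functions $\kappa_j=\kappa_j(v)$. Let $X_j$ and $S_j$ be given by Lemma \ref{disclemma} with parameters $v_j,\kappa_j$. The orbit $\gamma(t)=\exp(t(v'+\sum X_j))\cdot o$ has initial velocity $v$ and initial acceleration $F(v)$. By invariance, it is a $\Gamma$-geodesic.

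If $|\kappa_j|>v_j$, then $S_j(t_0)=0$ for some $t_0>0$. The rotations of the $j$-th disc about its origin then fix $\gamma(0)$ and $\gamma(t_0)$ but move $\gamma$, contradicting simplicity. Therefore $|\kappa_j|\le v_j$. It follows that $S_j(1)\ge1$, with equality only if $|\kappa_j|=v_j$.

\medskip
Let $\Theta:\fp\to M$ be the product of the Riemannian exponential map of $M'$ and the chart $\Xi_o$ of $M''$. By \eqref{disceq},
\begin{equation}\label{expands}
|\Theta^{-1}(\exp^\Gamma v)|^2=|v'|^2+\sum_jv_j^2\,S_j(1)^2\ge|v|^2.
\end{equation}
By $K$-equivariance and continuity, $|\Theta^{-1}(\exp^\Gamma v)|\ge|v|$ for all $v\in\fp$. Let $U_\tau\subseteq\fp$ be the closed Euclidean ball of radius $\tau$ about the origin, and $|U_\tau|$ its Lebesgue measure. Since $\exp^\Gamma$ is onto, we conclude that $\Theta(U_\tau)\subseteq\exp^\Gamma(U_\tau)$.

Now apply \eqref{BM} to $A=\{o\}$ and $B=\exp^\Gamma(U_\tau)$. By simplicity, their average is $\exp^\Gamma(U_{\lambda\tau})$, which lies in the geodesic ball of radius $\lambda\tau$ about $o$. Letting $\lambda\to0$ gives $\Vol(B)\le|U_\tau|$. On the other hand, $\Theta$ does not decrease volume, by \eqref{polar} and Lemma \ref{chartlemma}. So
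$$|U_\tau|\le\Vol(\Theta(U_\tau))\le\Vol(\exp^\Gamma(U_\tau))\le|U_\tau|.$$
By \eqref{polar}, the first inequality is strict unless $M'$ is a point. Thus $M$ is Hermitian. Furthermore, the open set $\exp^\Gamma(\mathrm{int}\,U_\tau)\setminus\Theta(U_\tau)$ has measure zero, so it is empty. As $\tau$ is arbitrary, equality holds in \eqref{expands}. By continuity, $\kappa_j(v)=\sigma_jv_j$ on the positive orthant of $\fa$, with constant signs $\sigma_j$.

\medskip
If $j$ and $k$ belong to the same irreducible factor, then by (H2) some element of $K$ interchanges $e_j$ and $e_k$ and fixes the other basis vectors. It commutes with $J$ and with $F$, so $\sigma_j=\sigma_k$. Replace $J$ by $-J$ on the factors where the sign is negative. Then, by \eqref{eigen}, $F(v)=\sqrt{-R_v}\,Jv$ on the positive orthant. By continuity and invariance, this holds on all of $TM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conversethm}(a)]
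Suppose that $M$ is irreducible and not Hermitian. By Lemma \ref{fixedlemma}, $F(\fa)\subseteq\fa$. So a $\Gamma$-geodesic with initial velocity in $\fa$ stays in the flat $\exp_o\fa\cong\fa$, where it solves $\ddot\gamma=F(\dot\gamma)$. The locally Lipschitz vector field $F|_\fa$ commutes with the Weyl group. It is therefore tangent to the walls, and its flow preserves $\overline{\fa^+}$. Hence, if $\dot\gamma(0)\in\overline{\fa^+}$, then both $\gamma(1/2)-\gamma(0)$ and $\gamma(1)-\gamma(1/2)$ lie in $\overline{\fa^+}$.

Two vectors in a Weyl chamber have nonnegative inner product. Writing $m(x,y)$ for the midpoint of the $\Gamma$-geodesic from $x$ to $y$, we obtain
$$d(x,m(x,y))^2+d(m(x,y),y)^2\le d(x,y)^2\qquad\text{for all }x,y\in M.$$
So the set of pairs with $d(x,y)\le\tau$ is the union of two closed $G$-invariant sets $\Sigma_1$ and $\Sigma_2$, on which $m(x,y)$ is within distance $\tau/\sqrt2$ of $x$ and of $y$, respectively. Let
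$$B:=\{y\mid(o,y)\in\Sigma_1\},\qquad A:=\{x\mid(x,o)\in\Sigma_2\}.$$
Haar measure on $G$ is invariant under inversion, so $A$ has the same volume as $\{y\mid(o,y)\in\Sigma_2\}$. Thus $V(\tau)\le\Vol(A)+\Vol(B)$, where $V(\tau)$ is the volume of a geodesic ball of radius $\tau$.

Apply \eqref{BM} with $\lambda=1/2$ to the pairs $(\{o\},B)$ and $(A,\{o\})$. It shows that each of $\Vol(A)$ and $\Vol(B)$ is at most $2^nV(\tau/\sqrt2)$. Hence $V(\tau)\le2^{n+1}V(\tau/\sqrt2)$ for all $\tau$, and $V$ grows polynomially. This contradicts \eqref{polar}.
\end{proof}

The last proof works just as well if the exponent $1/n$ in \eqref{BM} is replaced by any positive number.

\section{Examples}\label{examplesec}

\begin{example}[Complex hyperbolic space]
In rank one, \eqref{horo} reads $\nabla_{\dot\gamma}\dot\gamma=2|\dot\gamma|J\dot\gamma$ in our normalization. Theorem \ref{mainthm} then gives a new proof of the inequalities in \cite{AK,A2}. Corollary \ref{circleBM} extends them to circular arcs of any prescribed central angle $2\eps<2\pi$, with the coefficients $\sin((1-\lambda)\eps)/\sin\eps$ and $\sin(\lambda\eps)/\sin\eps$.
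\end{example}

\begin{example}[The Siegel upper half space]
Let $M$ be the space of complex symmetric $d\times d$ matrices $X+iY$ with $Y$ positive definite. Here $n=d(d+1)$, and the invariant volume is $\det(Y)^{-d-1}dX\,dY$. The diagonal matrices form a polydisc. It follows that the horocycles are the images under $Sp(2d,\RR)$ of the lines $t\mapsto X+tT+iY$, where $T$ is real and positive semidefinite.

To average two points, apply a symplectic transformation which makes their difference real and positive semidefinite, take the arithmetic average, and transform back. By Theorem \ref{mainthm}, such a transformation always exists, the result does not depend on its choice, and the operation satisfies \eqref{BM}.
\end{example}

\begin{example}[Magnetic sprays and Finsler metrics]\label{magex}
Let $M$ be Hermitian of rank at least two. On $T_oP=\CC^r$, the horocyclic spray is given by $F(v)_j=2i|v_j|v_j$. An invariant magnetic spray has instead $F(v)=|v|\,\mathrm Yv$, where $\mathrm Y$ is a constant multiple of $J$ on each irreducible factor. Such a spray is strongly metric and is not horocyclic. By Theorem \ref{conversethm}, no simple invariant magnetic spray on $M$ satisfies \eqref{BM}.

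Nor are the horocycles reparametrized geodesics of a smooth Finsler metric. If they were, then $F(v)+\phi(v)v$ would be smooth away from the zero section, for some real function $\phi$. But the inner product of this vector with $iv_1e_1$ is $2|v_1|^3$, which is not smooth at $v=e_2$.
\end{example}

\begin{example}[Non-Hermitian spaces]
By Theorem \ref{conversethm}, no simple invariant spray satisfies \eqref{BM} on real hyperbolic space of dimension at least three, on a quaternionic or octonionic hyperbolic space, or on $SL_d(\RR)/SO(d)$ for $d\ge3$. Among the real hyperbolic spaces, the plane is thus exceptional because it has an invariant complex structure.
\end{example}

\end{document}
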